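\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\bv}{\mathbf v}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\step}[2]{\par\medskip\noindent STEP #1 ({\it #2}).\ }

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\begin{frontmatter}

\title{A phase field model of cell motility: sharp interface limit in higher dimensions and hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berlyand, Potomkin and Rybalko formally derived the sharp interface limit of a phase field model of cell motility. They justified it in a 1D model problem, for as long as the interface velocity is spectrally stable. We prove the limit in every dimension $n\ge2$ for well-prepared initial data. For the standard quartic potential the result holds for all values of the coupling parameter, along every smooth solution of the limiting law on which that law is parabolic. In the 1D problem with this potential we remove the stability assumption and pass to the limit for all times, through the jumps of the velocity. This proves the conjectured hysteresis. We also prove the conjectured description of stable velocities for a class of symmetric potentials that includes the standard one, and show that it can fail for asymmetric potentials.
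\end{abstract}

\end{frontmatter}

\section{Introduction}

A keratocyte crawls over a substrate by polymerizing actin filaments next to its membrane. The filaments push the membrane outward and surface tension resists them. Ziebert, Swaminathan and Aranson \cite{ZSA} described this process by a phase field $\rho$, close to $1$ inside the cell and to $0$ outside, and a vector field $P$ that records the orientation of the filaments. Berlyand, Potomkin and Rybalko \cite{BPR} studied the following simplified and rescaled version of that model in a bounded domain $\Omega$:
\begin{align}
\partial_t\rho_\ve&=\Delta\rho_\ve-\ve^{-2}W'(\rho_\ve)-P_\ve\cdot\nabla\rho_\ve+\lambda_\ve(t),\label{eq1}\\
\partial_tP_\ve&=\ve\Delta P_\ve-\ve^{-1}P_\ve-\beta\nabla\rho_\ve,\label{eq2}\\
\partial_\nu\rho_\ve&=0,\quad P_\ve=0\ \text{ on }\partial\Omega,\qquad \frac{d}{dt}\int_\Omega\rho_\ve\,dx=0.\label{bc}
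\end{align}
The last condition determines the multiplier $\lambda_\ve$, and $\beta>0$ is the coupling parameter. We assume throughout that
\[
W\in C^\infty(\R),\qquad W(0)=W(1)=0,\qquad W>0\text{ elsewhere},\qquad W''(0)>0,\quad W''(1)>0 .
\]
We call $W(\rho)=\frac14\rho^2(1-\rho)^2$ the \emph{standard potential}.

Let $\theta_0$ be the increasing solution of $\theta_0''=W'(\theta_0)$ with $\theta_0(-\infty)=0$, $\theta_0(0)=\frac12$, $\theta_0(+\infty)=1$. Put
\[
c_0=\int(\theta_0')^2dz,\quad \cA(V)=-\partial_z^2-V\partial_z+1,\quad \psi(\cdot,V)=-\beta\cA(V)^{-1}\theta_0',\quad \Phi_\beta(V)=\int\psi\,(\theta_0')^2dz .
\]
The formal computation in \cite{BPR} predicts that, as $\ve\to0$, the membrane becomes an interface $\Gamma(t)$ moving by the law
\begin{equation}\label{law}
c_0V=c_0\kappa+\Phi_\beta(V)-\lambda_0(t),\qquad \int_{\Gamma(t)}V\,dS=0 .
\end{equation}
Here $V$ is the inward normal velocity and $\kappa$ is the sum of the principal curvatures. The law \eqref{law} is parabolic exactly where $\Phi_\beta'(V)<c_0$. This holds for all $V$ if $\beta<\beta_{\rm cr}:=c_0/\max\Phi_1'$.

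Rigorous convergence results have so far concerned a 1D model problem, in which a given function $F(t)$ replaces the curvature and the multiplier. Its limiting law is
\begin{equation}\label{law1}
c_0V(t)=\Phi_\beta(V(t))-F(t).
\end{equation}
Theorem 4 of \cite{BPR} justifies \eqref{law1} for small $\beta$. Theorem 6 of \cite{BPR} does so for any $\beta$, provided that $V(t)$ is a continuous solution with values in a spectrally defined set $\cS$ of stable velocities and $P_\ve$ starts near the corresponding profile $\psi$. Three questions were left open in \cite{BPR,BPRnote}.
\begin{itemize}
\item Does the limit hold for the original system \eqref{eq1}--\eqref{bc}?
\item Does \eqref{law1} persist after $V$ reaches the boundary of $\cS$, with the jumps and hysteresis seen in simulations?
\item Is $\cS=\{V:\Phi_\beta'(V)<c_0\}$? For the standard potential this equivalence was obtained for $V<\sqrt2$ and for large $V$, and was otherwise checked numerically.
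\end{itemize}
Later work treats the law \eqref{law} itself, namely existence \cite{MBRZ} and uniqueness \cite{MZ} for $\beta<\beta_{\rm cr}$ and traveling waves \cite{MZ}, or studies \eqref{eq1}--\eqref{bc} numerically \cite{BM}. As far as we know, convergence in dimension $n\geq2$ has not been proved for any $\beta>0$.

\subsection{Techniques}

Without the field $P_\ve$, equation \eqref{eq1} is the mass conserving Allen--Cahn equation of Rubinstein and Sternberg \cite{RS}. Chen, Hilhorst and Logak \cite{CHL} proved its convergence to volume preserving mean curvature flow. They used the scheme of de Mottoni and Schatzman \cite{dMS} and of Alikakos, Bates and Chen \cite{ABC}: construct an approximate solution of high order, then control the error by a lower bound on the spectrum of the linearized operator \cite{Chen}.

We follow the first half of this scheme. The second half does not apply directly, because the coupling terms of the linearized system are of size $\ve^{-1}$ and are not symmetric. Instead we split off the normal displacement $h$ of the layer. The field $P_\ve$ then acts on $\partial_th$ as a Volterra operator with memory of length $\ve$. This operator is not small, but the full coefficient of $\partial_th$ is a positive operator, so the equation can be tested with $\partial_th$. Frequency conditions for positivity of Volterra kernels are classical \cite{GLS}. Testing with the time derivative, and using the volume constraint to handle the multiplier, was done for the limiting law by Mizuhara and Zhang \cite{MZ}.

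In 1D we start from the reduction of \cite{BPR} and eliminate $P_\ve$, which leaves a scalar nonlinear Volterra equation for the velocity. We classify its bounded entire solutions by two properties: the equation preserves order while the velocity is positive, and the velocity can cross zero only downward. A jump of the limiting velocity is then a finite chain of heteroclinic solutions, as in singular limits of gradient flows \cite{AR}. No Lyapunov function is needed.

\subsection{Main results}

Theorem \ref{thm:stable} settles the third question. The equality $\cS=\{\Phi_\beta'<c_0\}$ holds for every symmetric potential that increases on $(0,\frac12)$, and it fails for some asymmetric ones. The theorem also describes a set $\cS_*\subset\cS$ of \emph{strongly stable} velocities. For the standard potential $\cS_*=\{\Phi_\beta'<c_0\}$. For any potential, $\cS_*=\R$ when $\beta$ is below an explicit bound.

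Theorem \ref{thm:nD} is the main result. In any dimension $n\ge2$, for any $W$ and $\beta$, it proves that well-prepared solutions of \eqref{eq1}--\eqref{bc} converge, at rate $O(\ve)$, to any smooth solution of \eqref{law} whose velocities lie in $\cS_*$. For the standard potential, the only condition on the smooth solution is therefore that \eqref{law} be parabolic along it.

Theorem \ref{thm:1D} concerns the 1D problem with the standard potential. It justifies \eqref{law1} for every $\beta$, every bounded continuous $F$ and all times, with no stability or smallness assumption, and it identifies the rule obeyed by the jumps. Corollary \ref{cor:hyst} deduces the hysteresis loop.

We do not treat ill-prepared data when $n\geq2$, nor the motion in dimension $n\ge2$ after parabolicity is lost. For general potentials we do not claim that $\cS_*$ is the largest possible set in Theorem \ref{thm:nD}.

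Section \ref{sec:stable} studies stable velocities, Section \ref{sec:nD} the limit for $n\ge2$, and Section \ref{sec:1D} the 1D problem. Two auxiliary inequalities are proved in \ref{app}. Statements of \cite{BPR} are numbered as in its arXiv version.

\section{Stable velocities}\label{sec:stable}

Let $G_\sigma$ be the heat kernel on $\R$, so that $e^{-\sigma\cA(V)}f=e^{-\sigma}(G_\sigma*f)(\cdot+V\sigma)$. Define
\[
K(y)=\int\theta_0'(z)^2\,\theta_0'(z+y)\,dz,\qquad H(\sigma,y)=\beta e^{-\sigma}(G_\sigma*K)(y).
\]
The function $H$ is positive, and it and its derivatives are $O(e^{-\sigma})$. Since $\cA^{-1}=\int_0^\infty e^{-\sigma\cA}d\sigma$,
\begin{equation}\label{PhiH}
\Phi_\beta(V)=-\int_0^\infty H(\sigma,V\sigma)\,d\sigma,\qquad
Z(\sigma,V):=\int(\theta_0')^2e^{-\sigma\cA(V)}\psi_z\,dz=-\int_\sigma^\infty H_y(\sigma',V\sigma')\,d\sigma' .
\end{equation}
For $\RE\mu>-1$ put
\[
\zeta(\mu,V)=\int(\theta_0')^2(\cA(V)+\mu)^{-1}\psi_z\,dz=\int_0^\infty e^{-\mu\sigma}Z(\sigma,V)\,d\sigma .
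\]
Then $\zeta(0,V)=\Phi_\beta'(V)$, and $\zeta\to0$ as $|\mu|\to\infty$ in $\RE\mu\ge0$.

In \cite{BPR} a velocity $V$ is called stable, $V\in\cS$, if the spectrum in $L^2(\R)$ of the operator
\[
f\mapsto\cA(V)f-c_0^{-1}\psi_z\int(\theta_0')^2f\,dz
\]
lies in the open right half-plane. This operator is a rank one perturbation of $\cA(V)$. Hence, as in \cite[Theorem 5]{BPR}, $V\in\cS$ if and only if $\zeta(\mu,V)\ne c_0$ for all $\mu$ with $\RE\mu\ge0$.

\begin{definition}
The set of strongly stable velocities is $\cS_*=\{V:\ \sup_{\omega\in\R}\RE\zeta(i\omega,V)<c_0\}$.
\end{definition}

\begin{theorem}[Description of stable velocities]\label{thm:stable}\
\begin{itemize}
\item[(i)] For every $W$ we have $\cS_*\subset\cS\subset\{\Phi_\beta'<c_0\}$. If $\beta<2\sqrt{c_0}/\|(\theta_0')^2\|_{L^2}$, then $\cS_*=\R$.
\item[(ii)] If $W(\rho)=W(1-\rho)$ and $W$ increases on $(0,\frac12)$, then $\cS=\{\Phi_\beta'<c_0\}$ for every $\beta$. For the standard potential also $\cS_*=\cS$.
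\item[(iii)] Let $\sqrt W$ be concave on $[0,1]$ and $W''(0)\ne W''(1)$. Then for at least one of the potentials $W(\rho)$, $W(1-\rho)$ there is $V_*$ such that $\Phi_\beta'(V_*)=0$ for all $\beta$, but $V_*\notin\cS$ for all large $\beta$.
\end{itemize}
\end{theorem}

Part (iii) applies to the example $W=\frac14\rho^2(1-\rho)^2(1+\rho^2)$ of \cite{BPR}, for which $W''(0)=\frac12$, $W''(1)=1$ and $(2\sqrt W)''\le-2+\frac14+\frac14$ on $[0,1]$.

\begin{proof}
(i) The first inclusion is the maximum principle for the harmonic function $\RE\zeta$. The second, which is \cite[Proposition 4]{BPR}, is the intermediate value theorem on $0\le\mu<\infty$. The last claim follows from the Fourier multiplier bounds $\|(\cA+i\omega)^{-1}\|\le1$ and $\|\psi_z\|_{L^2}\le\beta\sqrt{c_0}/2$.

(ii) The functions $\theta_0'$ and $(\theta_0')^2$ are even and decrease on $(0,\infty)$, so the same is true of $K$. Writing
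\[
(G_\sigma*K)'(y)=\int_0^\infty\bigl(G_\sigma(y-y')-G_\sigma(y+y')\bigr)K'(y')\,dy',
\]
we see that
\begin{equation}\label{sign}
H(\sigma,\cdot)\text{ is even},\qquad yH_y(\sigma,y)<0\quad\text{for }y\ne0,\ \sigma>0 .
\end{equation}
Let $\RE\mu\ge0$. If $V\ge0$, then $Z\ge0$, and so $|\zeta(\mu,V)|\le\Phi_\beta'(V)$. If $V<0$, then $\zeta(0,V)<0$, and for $\mu\ne0$
\[
\RE\bigl(\mu\zeta(\mu,V)\bigr)=-\int_0^\infty H_y(\sigma,V\sigma)\RE(1-e^{-\mu\sigma})\,d\sigma<0\le\RE(c_0\mu).
\]
Thus $\Phi_\beta'(V)<c_0$ implies $V\in\cS$ in both cases.

For the standard potential $\theta_0'$ is a multiple of $\operatorname{sech}^2(z/2\sqrt2)$. The Fourier transform of $\operatorname{sech}$ is positive, hence so are those of its powers. Therefore
\begin{equation}\label{fourier}
H(\sigma,y)=\int_\R m(\xi)e^{-(1+\xi^2)\sigma}\cos(\xi y)\,d\xi
\end{equation}
with a positive, rapidly decreasing $m$. Setting $a=1+\xi^2$, we get for $\omega\neq0$
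\[
\RE\zeta(i\omega,V)=-\frac1\omega\int_0^\infty H_y(\sigma,V\sigma)\sin\omega\sigma\,d\sigma
=2V\int_\R\frac{a\,\xi^2m(\xi)\,d\xi}{(a^2+(\xi V-\omega)^2)(a^2+(\xi V+\omega)^2)} .
\]
This is negative for $V<0$. Together with the bound for $V\geq 0$, it gives $\sup_\omega\RE\zeta(i\omega,V)=\max\{0,\Phi_\beta'(V)\}$.

(iii) Since $(\log\theta_0')'=(\sqrt{2W})'(\theta_0)$, the function $\theta_0'$ is log-concave, and hence so is $K$. Also $K'(0)=\int(\theta_0')^2\theta_0''=0$, so $K'\le0$ on $(0,\infty)$. The function $\Phi_1$ is negative and vanishes at $\pm\infty$, so it has a critical point $V_*$.

Suppose that $\zeta(\mu,V_*)=0$ for all $\mu>0$. Then $H_y(\sigma,V_*\sigma)\equiv0$, that is,
\[
\int e^{-y^2/4\sigma}f(y)\,dy=0\quad\text{for all }\sigma>0,\qquad\text{where } f(y)=e^{V_*y/2}K'(y).
\]
By uniqueness for the Laplace transform, $f$ is odd. Now $0=\int K'=-2\int_0^\infty\sinh(V_*y/2)f(y)\,dy$ forces $V_*=0$, so $K$ is even.

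This is impossible. Indeed, $\theta_0'(z)$ is comparable to $e^{-a_\pm|z|}$ as $z\to\pm\infty$, where $a_-^2=W''(0)$ and $a_+^2=W''(1)$. Say $a_-<a_+$. Then
\[
\int e^{ay}K\,dy=\int e^{-az}(\theta_0')^2dz\int e^{az}\theta_0'\,dz
\]
is finite for $a=a_-$ and infinite for $a=-a_-$.

Thus $\zeta(\mu_0,V_*)\ne0$ for some $\mu_0>0$. Replacing $W(\rho)$ by $W(1-\rho)$ and $V_*$ by $-V_*$ changes the sign of $\zeta$, so we may assume $\zeta(\mu_0,V_*)>0$. Since $\zeta$ is proportional to $\beta$, for large $\beta$ we have $\zeta(0,V_*)=0<c_0<\zeta(\mu_0,V_*)$. Hence $\zeta(\mu,V_*)=c_0$ for some $\mu\in(0,\mu_0)$.
\end{proof}

\section{Sharp interface limit in dimension $n\ge2$}\label{sec:nD}

Let $\Omega\subset\R^n$ be a smooth bounded domain. Let $\Gamma(t)=\partial\omega_t$, with $\overline{\omega_t}\subset\Omega$, be a smooth solution of \eqref{law} on $[0,T]$. We parametrize it by embeddings $X_0(\cdot,t)$ of a closed manifold $\Sigma$ such that $\partial_tX_0=V\nu$, where $\nu$ is the inward normal. Functions on $\Sigma$ are identified with functions on $\Gamma(t)$, and a dot denotes the time derivative at fixed $s\in\Sigma$. We write $L=-\partial_z^2+W''(\theta_0)$.

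\subsection{Asymptotic expansion and statement of the result}

For smooth functions $h_j(s,t)$, to be chosen below, let $X_\ve=X_0+\sum_{j=1}^N\ve^jh_j\nu$. Denote the inward normal and normal velocity of this surface by $\nu_\ve$ and $V_\ve$. Fix a small $\delta>0$. For small $\ve$ we use the coordinates
\[
x=X_\ve(s,t)+r\nu_\ve(s,t),\qquad |r|\le4\delta,\qquad z=r/\ve .
\]
Put $\bv=\partial_tX_\ve+r\partial_t\nu_\ve$ and $\kappa_\ve=-\Delta r$. Let $D=\partial_t+\bv\cdot\nabla$, which is the time derivative at fixed $(r,s)$. Then
\begin{equation}\label{coord}
\partial_t=D-V_\ve\partial_r-\bv\cdot\nabla^\top,\qquad \nabla=\nu_\ve\partial_r+\nabla^\top,\qquad \Delta=\partial_r^2-\kappa_\ve\partial_r+\Delta^\top .
\end{equation}
Here $\nabla^\top$ and $\Delta^\top$ are the gradient and Laplacian of the level sets of $r$. They involve only derivatives in $s$. All coefficients in \eqref{coord} are smooth in $(r,s,t,\ve)$, and $V_\ve$, $\nu_\ve$ do not depend on $r$.

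Let $\mathcal D$ be the class of smooth functions of $(z,s,t)$ which, with all their derivatives, decay faster than any power of $|z|$, uniformly in $(s,t)$. Let $\mathcal B$ consist of the functions $f=a_1(t)+a_2(t)\theta_0(z)+f_0$ with smooth $a_1,a_2$ and $f_0\in\mathcal D$. We write $f^\pm(t)$ for their limits as $z\to\pm\infty$. Fix a smooth cutoff $\chi(r)$, equal to $1$ for $|r|\le\delta$ and to $0$ for $|r|\ge2\delta$.

\begin{proposition}\label{prop:approx}
Let $\Phi_\beta'(V)<c_0$ on $\Sigma\times[0,T]$ and let $N\ge2$. There are smooth $h_j$ with $h_j(\cdot,0)=0$, smooth $\lambda_j(t)$, and profiles $\theta_j\in\mathcal B$, $\Psi_j\in\mathcal D^n$, with $\Psi_0=\psi(z,V)\nu$, such that
\[
\rho_A=\sum_{j=0}^{N+1}\ve^j\bigl(\chi\theta_j+(1-\chi)\theta_j^{\pm}\bigr),\qquad P_A=\chi\sum_{j=0}^N\ve^j\Psi_j,\qquad \lambda_A=\sum_{j=0}^N\ve^{j-1}\lambda_j
\]
satisfy \eqref{eq1}--\eqref{eq2} up to a residual $\mathcal R$ with
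\[
|\mathcal R|+\ve|\nabla\mathcal R|+\Bigl|\frac d{dt}\int_\Omega\rho_A\,dx\Bigr|\le C\ve^N .
\]
The sign $+$ is taken inside the surface $X_\ve$ and the sign $-$ outside.
\end{proposition}

\begin{proof}
By \eqref{coord}, in the variables $(z,s,t)$ the equations read
\begin{align}
-\rho_{zz}+W'(\rho)+\ve\bigl[(\kappa_\ve-V_\ve+P\cdot\nu_\ve)\rho_z-\ve\lambda\bigr]+\ve^2\bigl[D\rho+(P-\bv)\cdot\nabla^\top\rho-\Delta^\top\rho\bigr]&=0,\label{in1}\\
\cA(V_\ve)P+\beta\rho_z\nu_\ve+\ve\bigl[DP-(\bv\cdot\nabla^\top)P+\kappa_\ve P_z+\beta\nabla^\top\rho\bigr]-\ve^2\Delta^\top P&=0,\label{in2}
\end{align}
with coefficients evaluated at $r=\ve z$. We insert $\rho=\sum\ve^j\theta_j$, $P=\sum\ve^j\Psi_j$, $\lambda=\lambda_A$ and expand in $\ve$. The powers of $z$ that arise multiply only elements of $\mathcal D$. Hence the coefficient of each power of $\ve$ belongs to $\mathcal B$ in \eqref{in1} and to $\mathcal D^n$ in \eqref{in2}.

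The operator $\cA(V)$ is invertible on $\mathcal D$. For $f\in\mathcal B$ with $\int f\theta_0'\,dz=0$, the equation $Lu=f$ has a unique solution $u\in\mathcal B$ orthogonal to $\theta_0'$. Indeed, subtracting a suitable $a_1+a_2\theta_0$ from $u$ reduces this to the standard case $f\in\mathcal D$.

The terms of order $\ve^0$ vanish by the choice of $\theta_0$ and $\Psi_0$. At order $\ve$, equation \eqref{in1} is $L\theta_1=(V-\kappa-\psi)\theta_0'+\lambda_0$, and its solvability condition is \eqref{law}. The leading term $|\omega_t|$ of the mass is constant.

Let $1\le j\le N$. Suppose that $\theta_i$ for $i\le j$, and $h_i,\Psi_i,\lambda_i$ for $i<j$, have been found. Below, dots stand for terms determined by these. The coefficients of $\ve^j$ in $V_\ve$, $\nu_\ve$ and $\kappa_\ve$ are
\[
\dot h_j+\cdots,\qquad-\nabla_\Gamma h_j+\cdots,\qquad \Delta_\Gamma h_j+|\mathrm{II}|^2h_j+\cdots,
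\]
where $\mathrm{II}$ is the second fundamental form of $\Gamma(t)$. Since $\cA(V)\psi_V=\psi_z$, order $\ve^j$ of \eqref{in2} gives
\[
\Psi_j=\dot h_j\psi_V\nu-\psi\nabla_\Gamma h_j+\cdots .
\]
Order $\ve^{j+1}$ of \eqref{in1} then becomes
\[
L\theta_{j+1}=\bigl((1-\psi_V)\dot h_j-\Delta_\Gamma h_j-|\mathrm{II}|^2h_j\bigr)\theta_0'+\lambda_j+\cdots .
\]
The mass $\int_\Omega\rho_A\,dx$ has an expansion in $C^1[0,T]$ whose coefficient of $\ve^j$ is $-\int_\Gamma h_j\,dS+\cdots$. The solvability condition for $\theta_{j+1}$ and the constancy of this coefficient therefore read
\begin{equation}\label{hj}
\alpha\dot h_j-c_0(\Delta_\Gamma h_j+|\mathrm{II}|^2h_j)+\lambda_j=f_j,\qquad\int_\Gamma h_j\,dS=m_j(t),\qquad h_j(\cdot,0)=0 .
\end{equation}
Here $\alpha=c_0-\Phi_\beta'(V)>0$, and $f_j,m_j$ are known smooth functions with $m_j(0)=0$.

The constraint is equivalent to $\int_\Gamma(\dot h_j-\kappa Vh_j)\,dS=\dot m_j$. Substituting $\dot h_j$ from the equation and integrating by parts, we obtain $\lambda_j=\int_\Gamma a_1h_j\,dS+a_2(t)$ with known smooth $a_1,a_2$. So \eqref{hj} is a linear parabolic equation on a closed manifold, perturbed by a smoothing operator of rank one. It has a unique smooth solution, which determines $\lambda_j$, $\Psi_j$ and $\theta_{j+1}$.

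After $N$ steps, \eqref{in1} holds up to $O(\ve^{N+2})$ and \eqref{in2} up to $O(\ve^{N+1})$, with the same bounds for the derivatives in $(z,s)$. Letting $z\to\pm\infty$ gives the corresponding statement for $\sum\ve^j\theta_j^\pm$. The cutoff contributes errors smaller than any power of $\ve$. Dividing by $\ve^2$ and $\ve$, respectively, completes the proof.
\end{proof}

\begin{theorem}[Sharp interface limit for $n\ge2$]\label{thm:nD}
Assume that $V(s,t)\in\cS_*$ on $\Sigma\times[0,T]$, and let $N\ge4n+17$. Let the initial data satisfy the boundary conditions in \eqref{bc} and
\[
\|\rho_\ve(\cdot,0)-\rho_A(\cdot,0)\|_{C^2(\overline\Omega)}+\|P_\ve(\cdot,0)-P_A(\cdot,0)\|_{C^2(\overline\Omega)}\le\ve^N .
\]
Then for small $\ve$ the solution of \eqref{eq1}--\eqref{bc} exists on $[0,T]$, and
\begin{equation}\label{mainest}
\sup_{t\le T}\Bigl(\|\rho_\ve-\rho_A\|_{C^1(\overline\Omega)}+\|P_\ve-P_A\|_{C^1(\overline\Omega)}\Bigr)\le C\ve^{N-2n-8}.
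\end{equation}
In particular, $\rho_\ve=\theta_0(r/\ve)+O(\ve)$ and $P_\ve=\psi(r/\ve,V)\nu+O(\ve)$ for $|r|\le2\delta$. Uniformly in $t\le T$,
\[
\|\rho_\ve(\cdot,t)-\mathbf 1_{\omega_t}\|_{L^1(\Omega)}+\operatorname{dist}_{\rm Hausdorff}\bigl(\{\rho_\ve(\cdot,t)=\tfrac12\},\Gamma(t)\bigr)\le C\ve .
\]
\end{theorem}

\begin{remark}
By Theorem \ref{thm:stable}, for the standard potential the hypothesis on $V$ is just $\Phi_\beta'(V)<c_0$. It is automatic when $\beta<\beta_{\rm cr}$. For every $\beta$ it holds wherever $V$ is negative or small, since $\Phi_\beta'\le0$ on $(-\infty,0]$. Where $\Phi_\beta'(V)>c_0$, the linearization \eqref{hj} of \eqref{law} is backward parabolic and $V\notin\cS$.
\end{remark}

\subsection{Estimate for the linearized system}

Consider the problem
\begin{equation}\label{lin}
\begin{aligned}
\cL_1(u,Q)&:=u_t-\Delta u+\ve^{-2}W''(\rho_A)u+P_A\cdot\nabla u+Q\cdot\nabla\rho_A=\ell(t)+f_1,\\
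\cL_2(u,Q)&:=Q_t-\ve\Delta Q+\ve^{-1}Q+\beta\nabla u=f_2,
\end{aligned}
\end{equation}
with zero initial data, $\partial_\nu u=0$ and $Q=0$ on $\partial\Omega$, and $\int_\Omega u\,dx=0$ for all $t$. Put $\Omega_T=\Omega\times(0,T)$ and $f=(f_1,f_2)$.

\begin{proposition}\label{prop:lin}
Let $V\in\cS_*$ on $\Sigma\times[0,T]$ and $N\ge2$. For small $\ve$, every solution $u,Q\in W^{2,1}_2(\Omega_T)$, $\ell\in L^2(0,T)$ of this problem satisfies
\[
\|u\|_{L^2(\Omega_T)}+\|Q\|_{L^2(\Omega_T)}\le C\|f\|_{L^2(\Omega_T)},
\]
with $C$ independent of $\ve$.
\end{proposition}

\begin{proof}
Fix $t\le T$. The notation $\lesssim$ hides constants independent of $\ve$ and $t$. We use
\[
(u,v)=\frac1\ve\int_0^t\!\!\int_\Omega u\cdot v,\qquad\|u\|^2=(u,u),\qquad \|u\|_t^2=\frac1\ve\int_\Omega|u(\cdot,t)|^2,\qquad |h|_k=\|h\|_{L^2(0,t;H^k(\Sigma))}.
\]
On the tube $|r|\le2\delta$ the norm $\|\cdot\|$ is equivalent to the $L^2$ norm in $(z,s,t)$. We write $O_*(a)$ for a function supported in this tube and bounded by $Ca(1+|z|)^{-2}$. Thus $\|O_*(1)h\|\lesssim|h|_0$. We cut off $\bv$ in $3\delta<|r|<4\delta$, so that $D=\partial_t+\bv\cdot\nabla$ is defined in all of $\Omega$.

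\step{1}{splitting off the displacement of the layer}
Put $\vartheta=\chi(r)\theta_0'(r/\ve)$, $\phi_1=\ve\partial_r\rho_A$ and $\phi_2=\ve\partial_rP_A$. These functions are supported in the tube and decay rapidly in $z$. We have
\[
\phi_1=\vartheta+O_*(\ve),\qquad\phi_2=\chi\psi_z\nu_\ve+O_*(\ve),\qquad\ve\nabla\rho_A=\vartheta\nu_\ve+O_*(\ve).
\]
Moreover $D\phi_i$ and $\nabla^\top\phi_i$ are $O_*(1)$, and $D\rho_A=O(1)$.

Apply $\ve\partial_r$ to the equations satisfied by $(\rho_A,P_A)$, written in the coordinates \eqref{coord}. The terms in which $\partial_r$ falls on $\rho_A$ or $P_A$ add up to $\cL_i(\phi_1,\phi_2)$. The only coefficients that depend on $r$ are $\kappa_\ve$ and those of the derivatives in $s$, and they produce terms $O_*(1)$. Also $\ve\partial_r\mathcal R=O_*(1)$, because $N\ge2$. Hence
\begin{equation}\label{mode}
\cL_i(\phi_1,\phi_2)=O_*(1),\qquad i=1,2 .
\end{equation}

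Define $h(s,t)=\int u\vartheta\,dz\big/\int\phi_1\vartheta\,dz$ and write
\[
u=h\phi_1+w,\qquad Q=h\phi_2+\ve R .
\]
Then $h,w,R$ vanish initially, $w$ and $R$ satisfy the same boundary conditions as $u$ and $Q$, and
\begin{equation}\label{orth}
\int w\vartheta\,dz=0\quad\text{for all }s\text{ and all times}.
\end{equation}
Since $\vartheta$ depends only on $r$, the same identity holds for $Dw$ and for the derivatives of $w$ in $s$. Set
\[
M=|\dot h|_0+|h|_2+\|\ell\|_{L^2(0,t)},\qquad E=\sqrt\ve M+|h|_1+\|f\|,\qquad Y=\ve^{-1}\|w\|+\|\nabla w\|+\ve\|\nabla^2w\| .
\]
We think of $M$ as the main term and of $E$ as an admissible error.

Since $\nabla h=\nabla^\top h$, the product rule gives
\begin{align*}
\cL_1(h\phi_1,h\phi_2)&=h\cL_1(\phi_1,\phi_2)+\phi_1(\partial_th-\Delta^\top h+P_A\cdot\nabla h)-2\nabla h\cdot\nabla^\top\phi_1,\\
\cL_2(h\phi_1,h\phi_2)&=h\cL_2(\phi_1,\phi_2)+\phi_2(\partial_th-\ve\Delta^\top h)-2\ve(\nabla h\cdot\nabla^\top)\phi_2+\beta\phi_1\nabla h .
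\end{align*}
Here $\partial_th=\dot h-\bv\cdot\nabla h$, and the coefficients of $\Delta^\top-\Delta_\Gamma$ are $O(|r|+\ve)$. With \eqref{mode} and $\cL_0=-\Delta+\ve^{-2}W''(\rho_A)$, system \eqref{lin} becomes
\begin{align}
Dw+\cL_0w&=\ell-\vartheta(\dot h-\Delta_\Gamma h+R\cdot\nu_\ve)+e_1,&\|e_1\|&\lesssim E+Y+\ve\|R\|,\label{weq}\\
\ve R_t-\ve^2\Delta R+R&=-\chi\psi_z\nu_\ve\dot h+e_2,&\|e_2\|&\lesssim E+Y.\label{Req}
\end{align}

\step{2}{bounds for $w$ and $R$}
Testing \eqref{Req} with $R$ and with $\ve R_t$ gives
\begin{equation}\label{Rbound}
\|R\|+\ve\|\nabla R\|+\ve\|R_t\|+\sqrt\ve\|R\|_t\lesssim M+E+Y .
\end{equation}
So the right-hand side $\mathcal F$ of \eqref{weq} satisfies $\|\mathcal F\|\lesssim\ve^{-1/2}M+E+Y$. The factor $\ve^{-1/2}$ comes from $\ell$, which is not localized in the layer.

Test \eqref{weq} with $w$ and use \eqref{orth} and Lemma \ref{lem:gap}. This yields $\ve^{-1}\|w\|+\|\nabla w\|\lesssim\ve\|\mathcal F\|$. Then $\|w_t-\Delta w\|\lesssim\|\mathcal F\|$, so $\|\nabla^2w\|\lesssim\|\mathcal F\|$ by the $L^2$ estimate for the heat equation. Thus $Y\lesssim\sqrt\ve M+\ve(E+Y)$, and for small $\ve$
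\begin{equation}\label{Ybound}
Y\lesssim E,\qquad\|e_1\|+\|e_2\|\lesssim E .
\end{equation}

\step{3}{equation for $h$}
Multiply \eqref{weq} by $\vartheta$ and integrate in $z$. The term $Dw$ drops out. Using \eqref{orth} again,
\[
\int\vartheta\cL_0w\,dz=\ve^{-2}\int\bigl(W''(\rho_A)\vartheta-\vartheta_{zz}\bigr)w\,dz+\int\vartheta\kappa_\ve\partial_rw\,dz-\int\vartheta(\Delta^\top-\Delta_\Gamma)w\,dz .
\]
Both $W''(\rho_A)\vartheta-\vartheta_{zz}$ and the coefficients of $\vartheta(\Delta^\top-\Delta_\Gamma)$ are $O_*(\ve)$. So this expression has $|\cdot|_0$ norm $\lesssim Y$. Since $\int\vartheta\,dz=1+O(\ve)$ and $\int\vartheta^2dz=c_0+O(\ve)$, we obtain
\begin{equation}\label{h0}
c_0(\dot h-\Delta_\Gamma h)+\int\vartheta^2R\cdot\nu_\ve\,dz=\ell+e_3,\qquad|e_3|_0\lesssim E .
\end{equation}

Next we replace $R$ by the solution of a problem in which $s$ is only a parameter. Let $q(z,s,t)$, $z\in\R$, solve
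\begin{equation}\label{qeq}
\ve\dot q+\cA(V)q=-\psi_z(\cdot,V)\,\dot h,\qquad q|_{t=0}=0,\qquad V=V(s,t).
\end{equation}
In the $L^2$ norm in $(z,s,t)$, the energy estimate gives $\|q\|+\|q_z\|\lesssim|\dot h|_0$. To bound derivatives in $s$, note that $\tilde q=\ve q+h\psi_z$ vanishes initially and solves
\[
\ve\dot{\tilde q}+\cA(V)\tilde q=h\,(\ve\partial_t+\cA(V))\psi_z .
\]
Differentiate this equation once and twice in $s$. The commutators contain only $z$-derivatives of lower order $s$-derivatives of $\tilde q$, and these are controlled by the preceding energy estimate. Hence $\|\nabla_s^k\tilde q\|\lesssim|h|_k$, and therefore $\ve\|\nabla_s^kq\|\lesssim|h|_k$, for $k=1,2$.

By \eqref{coord} and $V_\ve-V=O(\ve)$, the function $\chi q\nu_\ve$ satisfies $(\ve\partial_t-\ve^2\Delta+1)(\chi q\nu_\ve)=-\chi\psi_z\nu_\ve\dot h$ up to an error of norm
\[
\lesssim\ve\bigl(\|q\|+\|q_z\|+\|\nabla_sq\|\bigr)+\ve^2\|\nabla_s^2q\|\lesssim E .
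\]
Comparison with \eqref{Req} gives $\|R-\chi q\nu_\ve\|\lesssim E$, so \eqref{h0} becomes
\begin{equation}\label{heq}
c_0\dot h+\int q\,(\theta_0')^2dz-c_0\Delta_\Gamma h=\ell+e_4,\qquad|e_4|_0\lesssim E .
\end{equation}
Integrating \eqref{heq} over $\Gamma$ bounds $\ell$, and the elliptic estimate for $\Delta_\Gamma$ then bounds $|h|_2$. The result is
\begin{equation}\label{Mbound}
M\lesssim|\dot h|_0+E .
\end{equation}

\step{4}{the multiplier}
We claim that
\begin{equation}\label{mult}
\int_0^t\ell\int_\Gamma\dot h\,dS\,dt'\le C(M+E)E .
\end{equation}
Conservation of mass gives $\int_\Omega(Du+u\operatorname{div}\bv)\,dx=0$. Insert $u=h\phi_1+w$ and $Du=\dot h\phi_1+hD\phi_1+Dw$ to find
\[
\int_\Gamma\dot h\,dS=-\frac1\ve\int_\Omega Dw\,dx+e_5,\qquad\|e_5\|_{L^2(0,t)}\lesssim\ve|\dot h|_0+|h|_0+\ve^{-1/2}\|w\|\lesssim E .
\]
So it suffices to show that $(\ell,Dw)\ge-C(M+E)E$. Testing \eqref{weq} with $Dw$ gives
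\begin{equation}\label{Dw}
(\ell,Dw)=\|Dw\|^2+(\cL_0w,Dw)+\bigl(\vartheta(\dot h-\Delta_\Gamma h),Dw\bigr)-(e_1,Dw)+(\vartheta R\cdot\nu_\ve,Dw).
\end{equation}
We estimate the last four terms.

First, $D\rho_A$ and $\nabla\bv$ are bounded. Integration by parts and Lemma \ref{lem:gap} give
\[
(\cL_0w,Dw)\ge c\ve^{-2}\|w\|_t^2-CY^2 .
\]
Second, $\int\vartheta Dw\,dz=0$, and the Jacobian of the coordinates differs from its value at $r=0$ by $O(|r|)$. Therefore
\[
\bigl|\bigl(\vartheta(\dot h-\Delta_\Gamma h),Dw\bigr)\bigr|+|(e_1,Dw)|\lesssim(\ve M+E)\|Dw\|\lesssim E\|Dw\| .
\]
In the last term we move $D$ onto $R\cdot\nu_\ve$, using $D\vartheta=0$. By \eqref{Rbound} and \eqref{Ybound},
\[
|(\vartheta R\cdot\nu_\ve,Dw)|\le C\|R\|_t\|w\|_t+C(\|DR\|+\|R\|)\|w\|\le c\ve^{-2}\|w\|_t^2+C\ve(M+E)^2+C(M+E)Y .
\]
Insert these bounds in \eqref{Dw} and absorb $E\|Dw\|$ by $\|Dw\|^2$. Since $Y\lesssim E$ and $\ve M^2\le E^2$, this proves \eqref{mult}.

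\step{5}{closing the estimate}
Multiply \eqref{heq} by $\dot h$ and integrate over $\Gamma(t')$ and $t'\in(0,t)$. For each $s$ apply Lemma \ref{lem:garding} to \eqref{qeq}, with $J$ the area element of $\Gamma$. This is the only place where $V\in\cS_*$ is used. Together with \eqref{mult} it gives
\[
\gamma|\dot h|_0^2+\frac{c_0}2\int_{\Gamma(t)}|\nabla_\Gamma h|^2dS\le C(M+E)E,\qquad\gamma>0 .
\]
By \eqref{Mbound} and $\|h(t)\|_{L^2}\lesssim|\dot h|_0$, it follows that $M^2+\|h(t)\|_{H^1}^2\lesssim E^2$. For small $\ve$ the contribution $\ve M^2$ to $E^2$ can be absorbed, so
\[
M^2+\|h(t)\|_{H^1}^2\lesssim\int_0^t\|h(t')\|_{H^1}^2dt'+\|f\|^2 .
\]
Gronwall's inequality gives $M+E\lesssim\|f\|$. Finally, $\|u\|+\|Q\|\lesssim|h|_0+\|w\|+\ve\|R\|\lesssim\|f\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nD}}

Let $p=n+3$. Let $\mathcal X$ be the space of pairs $U=(u,Q)\in W^{2,1}_p(\Omega_T)$ that satisfy the initial, boundary and mass conditions of \eqref{lin}. It embeds in $C([0,T];C^1(\overline\Omega))$. The mass condition expresses $\ell$ as the spatial mean of the lower order terms minus that of $f_1$. So for fixed $\ve$ and $f\in L^p$, problem \eqref{lin} has a unique solution $U=\cL^{-1}f\in\mathcal X$.

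Apply the $L^p$ estimates for the heat equation \cite{LSU} to both equations, rescaling time in the second. By interpolation,
\[
\|U\|_{\mathcal X}\le C\ve^{-1}\|f\|_{L^p}+C\ve^{-2}\|U\|_{L^p(0,T;W^{1,p})}\le C\ve^{-1}\|f\|_{L^p}+C\ve^{-2}\|U\|_{\mathcal X}^{1-1/p}\|U\|_{L^2}^{1/p}.
\]
Young's inequality and Proposition \ref{prop:lin} now give $\|\cL^{-1}f\|_{\mathcal X}\le C\ve^{-2p}\|f\|_{L^p}$.

Let $U_*$ be the difference between the initial data and $(\rho_A,P_A)|_{t=0}$, with $|\Omega|^{-1}\int_\Omega(\rho_A(x,t)-\rho_A(x,0))\,dx$ subtracted from its first component. Then $(\rho_A,P_A)+U_*$ has the prescribed initial data and constant mass, and $\|U_*\|_{W^{2,1}_p}\le C\ve^N$. We look for the solution in the form $(\rho_A,P_A)+U_*+U$, $\lambda_\ve=\lambda_A+\ell$, with $U\in\mathcal X$. The equation for $U$ is
\[
U=-\cL^{-1}\bigl(\mathcal R+(\cL_1U_*,\cL_2U_*)+(\mathcal N(U_*+U),0)\bigr),
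\]
where
\[
\mathcal N(u,Q)=\ve^{-2}\bigl(W'(\rho_A+u)-W'(\rho_A)-W''(\rho_A)u\bigr)+Q\cdot\nabla u .
\]
The first two terms in the bracket are $O(\ve^{N-2})$ in $L^p$. On a ball of radius $\varrho\le1$ in $W^{2,1}_p$, the map $\mathcal N$ has Lipschitz constant $C\ve^{-2}\varrho$ as a map into $L^p$, and $\mathcal N(0)=0$.

Take $\varrho=C_1\ve^{N-2-2p}$ with $C_1$ large. Then $\ve^{-2p-2}\varrho=C_1\ve^{N-4n-16}\to0$. So for small $\ve$ the right-hand side is a contraction of the ball of radius $\varrho$ in $\mathcal X$. Its fixed point gives the solution, which is unique in $W^{2,1}_p$, and proves \eqref{mainest}. The remaining claims follow from the form of $\rho_A$ and $P_A$ and from $X_\ve-X_0=O(\ve)$.\qed

\section{Sharp interface limit in the 1D model problem}\label{sec:1D}

In this section $W$ is the standard potential, $\beta>0$ is arbitrary, and $F$ is bounded and continuous on $[0,\infty)$. The model problem of \cite{BPR} concerns bounded solutions on $\R$ of
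\begin{equation}\label{P1D}
\partial_t\rho_\ve=\partial_x^2\rho_\ve-\frac{W'(\rho_\ve)}{\ve^2}-P_\ve\partial_x\rho_\ve+\frac{F(t)}\ve,\qquad
\partial_tP_\ve=\ve\partial_x^2P_\ve-\frac{P_\ve}\ve-\beta\partial_x\rho_\ve .
\end{equation}
We take initial data
\begin{equation}\label{data}
\rho_\ve(x,0)=\theta_0\Bigl(\frac x\ve\Bigr)+\ve u^0_\ve\Bigl(\frac x\ve\Bigr),\quad P_\ve(x,0)=p_\ve\Bigl(\frac x\ve\Bigr),\quad
\|u_\ve^0\|_{L^2+L^\infty}+\ve\|u^0_\ve\|_{L^\infty}+\|p_\ve\|_{L^\infty}\le C_0 .
\end{equation}
This class contains the data of \cite[Theorem 3]{BPR}.

Put $g(V)=c_0V-\Phi_\beta(V)$ and $b(t)=-F(t)$, so that \eqref{law1} reads $g(V)=b$. By \eqref{PhiH}--\eqref{fourier}, the function $g$ is real analytic, $g(V)-c_0V$ is bounded, and $g'\ge c_0$ on $(-\infty,0]$. So for each value of $b$ the equation $g=b$ has finitely many roots, and at most one of them is nonpositive. For two roots $e,e'$ we write
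\begin{equation}\label{order}
e\preceq e'\quad\text{if}\quad(e'-e)(b-g(c))\ge0\ \text{ for all }c\text{ between }e\text{ and }e'.
\end{equation}
This is a partial order on the roots, because $g$ is not constant on any interval. If $g'(e)>0$, then $e\preceq e'$ only for $e'=e$.

\subsection{Reduction to a Volterra equation}

The next lemma is a version, in the uniform norm, of the reduction in \cite[Section 4.2]{BPR}.

\begin{lemma}\label{lem:red}
For small $\ve$ there is $x_\ve\in C^1[0,\infty)$ such that $x_\ve(0)=O(\ve^2)$, the velocity $V_\ve=\dot x_\ve$ is uniformly bounded, and
\[
\|\rho_\ve(x_\ve(t)+\ve\,\cdot\,,t)-\theta_0\|_{W^{1,\infty}}\le C\ve\qquad\text{for }t\ge\ve^2 .
\]
The function $v_\ve(\tau)=V_\ve(\ve\tau)$ satisfies
\begin{equation}\label{volt}
c_0v_\ve(\tau)=b(\ve\tau)-\int_0^\tau H\Bigl(\sigma,\int_{\tau-\sigma}^\tau v_\ve\Bigr)d\sigma+e^{-\tau}\int\theta_0'(y)^2\,(G_\tau*p_\ve)\Bigl(y+\int_0^\tau v_\ve\Bigr)dy+o(1)
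\end{equation}
as $\ve\to0$, uniformly in $\tau\ge0$ and in the data \eqref{data}.
\end{lemma}

\begin{proof}
The maximum principle gives $|\rho_\ve|\le C$. In the variables $y=x/\ve$, $\tau=t/\ve$,
\begin{equation}\label{duh}
P_\ve(\tau)=e^{-\tau}G_\tau*p_\ve-\beta\int_0^\tau e^{-\sigma}G_\sigma*\partial_y\rho_\ve(\tau-\sigma)\,d\sigma .
\end{equation}
Moving $\partial_y$ onto $G_\sigma$ shows that $|P_\ve|\le C$. In particular the solution is global.

In the variables $y$ and $t'=t/\ve^2$, the function $u=(\rho_\ve-\theta_0(y))/\ve$ satisfies $|u_{t'}-u_{yy}|\le C(1+|u|+|u_y|)$. Duhamel's formula and the singular Gronwall inequality \cite[Section 7.1]{Henry} give
\begin{equation}\label{smooth}
\|u(t')\|_{W^{1,\infty}}\le C(t')^{-3/4}\qquad\text{for }0<t'\le1 .
\end{equation}

From $t=\ve^2$ on, we use the implicit function theorem to write instead
\[
\rho_\ve=\theta_0(y)+\ve u(y,t),\qquad y=\frac{x-x_\ve(t)}\ve,\qquad \int u\theta_0'\,dy=0 .
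\]
By \eqref{smooth}, $x_\ve(\ve^2)=O(\ve^2)$ and $\|u(\ve^2)\|_{W^{1,\infty}}\le C$. The representation persists as long as $\|u\|_{W^{1,\infty}}\le M$, for a fixed large $M$. During this time
\[
\ve^2u_t+Lu=(V_\ve-P_\ve)(\theta_0'+\ve u_y)+F+O(\ve M^2).
\]
The right-hand side is orthogonal to $\theta_0'$, which means that
\begin{equation}\label{Vformula}
(c_0+O(\ve M))V_\ve=\int P_\ve(\theta_0')^2dy-F+O(\ve M^2).
\end{equation}
So for $\ve<\ve_0(M)$, both $V_\ve$ and that right-hand side are bounded independently of $M$.

On bounded uniformly continuous functions, $0$ is a simple isolated eigenvalue of $L$ and the rest of the spectrum is positive \cite[Section 5.4]{Henry}. Hence, for some $\gamma>0$ and all $f$ orthogonal to $\theta_0'$,
\[
\|e^{-t'L}f\|_{W^{1,\infty}}\le Ce^{-\gamma t'}\min\bigl\{\|f\|_{W^{1,\infty}},\,(1+(t')^{-1/2})\|f\|_{L^\infty}\bigr\}.
\]
Duhamel's formula gives $\|u\|_{W^{1,\infty}}\le C$ with $C$ independent of $M$. Taking $M>C$, we conclude that the representation holds for all $t\ge\ve^2$.

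Extend $x_\ve$ to $[0,\ve^2]$ with constant velocity. In \eqref{duh} we may replace $\partial_y\rho_\ve$ by $\theta_0'(\cdot-x_\ve/\ve)$ with a total error $O(\ve)$; for times below $\ve^2$ this follows from \eqref{smooth}. Substitution in \eqref{Vformula} gives \eqref{volt} for $\tau\ge\ve$. On $[0,\ve]$ every term of \eqref{volt} varies by $o(1)$.
\end{proof}

\subsection{Entire solutions of the fast equation}

Freezing $b$ and moving the initial time to $-\infty$ in \eqref{volt} leads to
\begin{equation}\label{fast}
c_0v(\tau)=b-\int_0^\infty H(\sigma,d(\tau,\sigma))\,d\sigma,\qquad d(\tau,\sigma)=\int_{\tau-\sigma}^\tau v,\qquad\tau\in\R .
\end{equation}
Its constant solutions are the roots of $g=b$.

\begin{proposition}\label{prop:entire}
Every bounded solution $v$ of \eqref{fast} has limits $v(\pm\infty)$. They are roots of $g=b$, and $v(-\infty)\preceq v(+\infty)$. They coincide only if $v$ is constant.
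\end{proposition}

\begin{proof}
A bounded solution is $C^1$, and
\begin{equation}\label{vdot}
c_0\dot v(\tau)=-\int_0^\infty H_y(\sigma,d(\tau,\sigma))\bigl(v(\tau)-v(\tau-\sigma)\bigr)d\sigma .
\end{equation}
So the translates of $v$ are precompact for locally uniform convergence, and their limits are solutions. By Gronwall's inequality, a solution that is constant on some $(-\infty,\tau_0]$ is constant on $\R$.

\step{1}{zero is crossed only downward}
Let $v(\tau)=0$. We have $\partial_\sigma d=v(\tau-\sigma)$ and
\[
\int_0^\infty\frac{d}{d\sigma}H(\sigma,d(\tau,\sigma))\,d\sigma=-H(0,0)=\int_0^\infty H_\sigma(\sigma,0)\,d\sigma .
\]
Hence \eqref{vdot} and \eqref{fourier} give
\[
c_0\dot v(\tau)=\int_0^\infty\bigl(H_\sigma(\sigma,0)-H_\sigma(\sigma,d)\bigr)d\sigma
=-\int_0^\infty\!\!\int_\R m(\xi)(1+\xi^2)e^{-(1+\xi^2)\sigma}(1-\cos\xi d)\,d\xi\,d\sigma .
\]
This is negative unless $d(\tau,\cdot)\equiv0$, in which case $v\equiv0$. Thus a nonzero solution has at most one zero, and at that zero it passes from positive to negative values.

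\step{2}{a solution of one sign that attains its supremum or infimum is constant}
If $v\not\equiv0$ does not change sign, then it has no zeros by Step 1. By \eqref{sign}, $H_y(\sigma,d)$ then has a fixed strict sign. At a point $\tau$ of global extremum, the left-hand side of \eqref{vdot} vanishes and the integrand has one sign. So $v$ is constant on $(-\infty,\tau]$, hence on $\R$.

\step{3}{ordering of constant limits}
Suppose that $\tau_k<\tau_k'$ and that $v(\cdot+\tau_k)\to e$ and $v(\cdot+\tau_k')\to e'$ locally uniformly, where $e\neq e'$ are constants. We show that $e\preceq e'$. Let $c$ lie strictly between them, and let $\sigma_k$ be the first time after $\tau_k$ at which $v=c$. Then $\sigma_k<\tau_k'$ and $\sigma_k-\tau_k\to\infty$.

Let $e<e'$. Since at most one root is nonpositive, $e'>0$. By Step 1, $v>0$ on $(-\infty,\tau_k']$. Thus $0<v\le c$ on $[\tau_k,\sigma_k]$, and \eqref{sign} gives $H(\sigma,d(\sigma_k,\sigma))\ge H(\sigma,c\sigma)$ for $\sigma\le\sigma_k-\tau_k$. Evaluating \eqref{fast} at $\sigma_k$ and letting $k\to\infty$, we get $c_0c\le b+\Phi_\beta(c)$, that is, $g(c)\le b$.

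Let $e>e'$. If $c\le0$, then $g(c)>g(e')=b$. If $c>0$, then $v\ge c$ on $[\tau_k,\sigma_k]$, and the same argument with the inequalities reversed gives $g(c)\ge b$.

\step{4}{conclusion}
Let $e$ be the upper or the lower limit of $v$ at $+\infty$. By Step 1, $v$ has one sign near $+\infty$. So a suitable sequence of translates converges to a solution of one sign that attains the extreme value $e$. By Step 2 this solution is the constant $e$. The sequences for the upper and lower limits can be interlaced in either order, so Step 3 shows that the two limits coincide. The same argument applies at $-\infty$, and Step 3 gives $v(-\infty)\preceq v(+\infty)$.

Suppose that these limits are equal and $v$ is not constant. Then $v$ attains its supremum or infimum, so it changes sign by Step 2. By Step 1 both limits are $0$, and hence $b=g(0)=\int_0^\infty H(\sigma,0)\,d\sigma$. But then \eqref{fast} and \eqref{sign} give $v\ge0$, a contradiction.
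\end{proof}

\subsection{Main result for the 1D problem}

\begin{definition}
A left-continuous function $V:(0,\infty)\to\R$ is an admissible solution of \eqref{law1} if it has right limits at all $t\ge0$, satisfies $g(V(t))=b(t)$ for all $t>0$, and obeys the jump rule $V(t)\preceq V(t+)$ for all $t>0$. The order is \eqref{order} with $b=b(t)$.
\end{definition}

Thus an admissible solution can jump upward only across velocities $c$ with $g(c)\le b(t)$, and downward only across those with $g(c)\ge b(t)$. No jump starts from a stable velocity.

\begin{theorem}[Sharp interface limit for all $\beta$ and all times]\label{thm:1D}
Let the initial data satisfy \eqref{data}.
\begin{itemize}
\item[(i)] Every sequence $\ve\to0$ has a subsequence along which $V_\ve$ converges to an admissible solution $V$ of \eqref{law1}. The convergence is uniform on compact subsets of the set of continuity points of $V$ in $(0,\infty)$, whose complement is countable. In particular $x_\ve\to\int_0^tV$ in $W^{1,p}(0,T)$ for all finite $p$ and $T$.
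\item[(ii)] Let $g(V_0)=b(0)$ and $g'(V_0)>0$. There is $\delta_0>0$ such that, if $\|p_\ve-\psi(\cdot,V_0)\|_{L^2+L^\infty}\le\delta_0$, then every limit in (i) satisfies $V(0+)=V_0$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $v_k=v_{\ve_k}$, where $\ve_k\to0$, and extend $v_k$ by a constant to $\tau<0$. We say that a sequence $\tau_k\to\infty$ is \emph{located at} $t_*\ge0$ if $\ve_k\tau_k\to t_*$. A \emph{profile} at $\tau_k$ is a locally uniform limit of $v_k(\cdot+\tau_k)$ along a subsequence.

\step{1}{profiles}
The first integral in \eqref{volt} is uniformly Lipschitz in $\tau$, and the second term containing an integral is $O(e^{-\tau})$. So every sequence located at $t_*$ has a profile $v$, and $v$ is a bounded solution of \eqref{fast} with $b=b(t_*)$. Moreover the constants $v(\pm\infty)$ are profiles at $\tau_k\pm T_k$ if $T_k\to\infty$ slowly enough.

\step{2}{chains of heteroclinic solutions}
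Let $\tau_k<\tau_k'$ be located at $t_*$ and have constant profiles $e$ and $e'$ along the same subsequence. We claim that $e\preceq e'$.

Let $e\ne e'$, and let $\eta>0$ be less than the distance between any two roots. Let $\sigma_k$ be the first time after $\tau_k$ at which $|v_k-e|=\eta$. Then $\sigma_k-\tau_k\to\infty$ and $\tau_k'-\sigma_k\to\infty$. A profile $v$ at $\sigma_k$ satisfies $|v-e|\le\eta$ on $(-\infty,0]$, with equality at $0$. By Proposition \ref{prop:entire}, $v(-\infty)=e$, and $e_1=v(+\infty)$ satisfies $e\preceq e_1$, $e_1\ne e$.

By Step 1, $e_1$ is a profile at times between $\sigma_k$ and $\tau_k'$. If $e_1\ne e'$, we repeat the argument starting from $e_1$. There are finitely many roots, so the resulting strictly increasing chain reaches $e'$.

\step{3}{proof of (i)}
Consider the sets $\{(t,v_k(\cdot+t/\ve_k)):t>0\}$ in the separable metric space $(0,\infty)\times C_{\rm loc}(\R)$. By Kuratowski's compactness theorem \cite[\S29]{Kur}, we can pass to a subsequence along which every subsequential limit point of these sets is a limit along the whole subsequence. The limit points form a closed set $\mathcal G$.

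Let $\mathcal E(t)$ be the set of constants $e$ with $(t,e)\in\mathcal G$. By Step 1 it is a nonempty set of roots of $g=b(t)$. By Step 2 it is totally ordered by $\preceq$. Denote its first element by $V(t)$ and its last by $V_+(t)$.

Let $t_j\uparrow t_*$, $e_j\in\mathcal E(t_j)$ and $e_j\to e$. Then $e\in\mathcal E(t_*)$, since $\mathcal G$ is closed. For any $e'\in\mathcal E(t_*)$, a diagonal argument gives sequences $\tau_k<\tau_k'$, located at $t_*$, with profiles $e$ and $e'$. So $e\preceq e'$ by Step 2, and therefore $e=V(t_*)$. In the same way, $t_j\downarrow t_*>0$ implies $e=V_+(t_*)$. If $e$ and $e'$ are two limit values of $V(t)$ as $t\downarrow0$, the diagonal argument applies in both orders and gives $e=e'$. Hence $V$ is admissible, with $V(t+)=V_+(t)$. Having one-sided limits, it has at most countably many jumps.

If $V$ is continuous at $t_*$, then $\mathcal E(t_*)=\{V(t_*)\}$. Every profile located at $t_*$ then has both limits equal to $V(t_*)$, so it is constant by Proposition \ref{prop:entire}. Thus $V_{\ve_k}(t_k)\to V(t_*)$ whenever $t_k\to t_*$. This is the asserted uniform convergence. The convergence of $x_\ve$ follows by dominated convergence.

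\step{4}{proof of (ii)}
Let $2\eta$ be less than the distance between any two roots of $g=b(0)$. If (ii) fails for every $\delta_0$, we can select $\ve_k\to0$, data with $p_{\ve_k}\to\psi(\cdot,V_0)$ in $L^2+L^\infty$, and times $t_k\to0$ such that $|V_{\ve_k}(t_k)-V_0|>\eta$. This time extend $v_k$ by $V_0$ to $\tau<0$. For every $X\in\R$,
\[
e^{-\tau}\int\theta_0'(y)^2\,(G_\tau*\psi(\cdot,V_0))(y+X)\,dy=-\int_\tau^\infty H(\sigma,X+V_0(\sigma-\tau))\,d\sigma .
\]
So by \eqref{volt}, $v_k$ satisfies \eqref{fast} with $b=b(0)$ up to $o(1)$, uniformly for $-\infty<\tau\le(t_k+\sqrt{\ve_k})/\ve_k$. Translate $v_k$ to the first time at which $|v_k-V_0|=\eta$ and pass to the limit. We obtain a nonconstant bounded solution of \eqref{fast} with $v(-\infty)=V_0$. Since $g'(V_0)>0$, this contradicts Proposition \ref{prop:entire}.
\end{proof}

\subsection{Hysteresis loop}

\begin{corollary}\label{cor:hyst}
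Let the initial data satisfy \eqref{data}.
\begin{itemize}
\item[(i)] If $\beta\le\beta_{\rm cr}$, then $V_\ve\to g^{-1}(b)$ locally uniformly on $(0,\infty)$.
\item[(ii)] Let $\beta$ be arbitrary and assume the hypotheses of Theorem \ref{thm:1D}(ii). Let $0=t_0<\dots<t_l=T$, let $b$ be strictly monotone on each $[t_i,t_{i+1}]$, and suppose that $b(t_1),\dots,b(t_{l-1})$ are not critical values of $g$. Then the whole family $V_\ve$ converges on $(0,T)$, in the sense of Theorem \ref{thm:1D}, to the function defined by $V(0)=V_0$ and, for $t\in(t_i,t_{i+1}]$, by
\begin{equation}\label{loop}
V(t)=\begin{cases}\min\{c\ge V(t_i):\ g(c)=b(t)\}&\text{if $b$ increases on }[t_i,t_{i+1}],\\
\max\{c\le V(t_i):\ g(c)=b(t)\}&\text{if $b$ decreases on }[t_i,t_{i+1}].\end{cases}
\end{equation}
\end{itemize}
\end{corollary}

\begin{proof}
In case (i), $g$ is strictly increasing, so $g^{-1}(b)$ is the only admissible solution.

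For (ii) it suffices to show that an admissible solution $V$ with $V(0+)=V_0$ is given by \eqref{loop}. On a time interval where $b<g(c)$, the one-sided limits of $V$ never equal $c$. So $V$ could cross the level $c$ only by a jump, and the jump rule forbids an upward crossing. Likewise, $V$ cannot cross $c$ downward while $b>g(c)$.

Assume inductively that $g'(V(t_i))>0$, so that $V(t_i+)=V(t_i)$. Let $b$ increase on $[t_i,t_{i+1}]$; the other case is symmetric. Denote the right-hand side of \eqref{loop} by $U(t)$. Levels $c$ slightly below $V(t_i)$ satisfy $g(c)<b$ on this interval. Hence $V\ge V(t_i)$, and therefore $V\ge U$.

For $t'\in(t_i,t_{i+1}]$ we have $b<g(U(t'))$ on $[t_i,t')$, so $V<U(t')$ there. Left continuity gives $V(t')\le U(t')$. Finally, $g<b(t_{i+1})$ just to the left of $U(t_{i+1})$, so $g'(V(t_{i+1}))\ge0$. The inequality is strict when $b(t_{i+1})$ is not a critical value, which completes the induction.
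\end{proof}

Formula \eqref{loop} says that the velocity follows an increasing branch of $g$ up to its fold and then jumps to the next available increasing branch. Let $\beta>\beta_{\rm cr}$, so that $g$ is not monotone, and sweep $b$ from very negative to very positive values and back. Then $V$ is the smallest root of $g=b$ on the way up and the largest root on the way down. These differ on an interval of values of $b$. This is the hysteresis loop conjectured in \cite{BPR,BPRnote}, and by part (i) it occurs exactly when $\beta>\beta_{\rm cr}$.

\appendix
\section{Auxiliary inequalities}\label{app}

We use the notation of Section \ref{sec:nD}. The first lemma is a standard consequence of the spectral gap of $L$; compare \cite{dMS,Chen}.

\begin{lemma}\label{lem:gap}
Let $\delta$ be small and fixed. For small $\ve$, every $w\in H^1(\Omega)$ with $\int w\vartheta\,dz=0$ for almost all $s$ satisfies
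\[
\int_\Omega\bigl(|\nabla w|^2+\ve^{-2}W''(\rho_A)w^2\bigr)dx\ge c\int_\Omega\bigl(|\nabla w|^2+\ve^{-2}w^2\bigr)dx .
\]
\end{lemma}

\begin{proof}
The positive function $\theta_0'$ spans the kernel of $L$, and the essential spectrum of $L$ is positive. Hence
\[
\int\bigl(f_z^2+W''(\theta_0)f^2\bigr)dz\ge c\|f\|_{H^1}^2-C\Bigl(\int f\theta_0'\,dz\Bigr)^2\qquad\text{for }f\in H^1(\R).
\]
Choose smooth functions of $r$ with $\eta_1^2+\eta_2^2=1$, $\eta_1=1$ for $|r|\le\delta/2$, and $\eta_1=0$ for $|r|\ge\delta$. Fix $s$ and let $I=\{|z|\le2\delta/\ve\}$. Apply the inequality above to $\eta_1w$, noting that $\int\eta_1w\theta_0'\,dz=\int(\eta_1-\chi)w\theta_0'\,dz=O(\ve)\|w\|_{L^2(I)}$. On the support of $\eta_2$ use $W''(\theta_0)\ge c$. The localization error is $O(\ve^2)\|w\|^2_{L^2(I)}$. So for small $\ve$,
\[
\int_I\bigl(w_z^2+W''(\theta_0)w^2\bigr)dz\ge c\int_I(w_z^2+w^2)\,dz,
\]
with $c$ independent of $\delta$. Replacing $\theta_0$ by $\rho_A$ and inserting the Jacobian change the left-hand side by at most $C(\ve+\delta)\int_I(w_z^2+w^2)\,dz$. Now integrate in $s$, add the tangential derivatives, and use $W''(\rho_A)\ge c$ outside the tube.
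\end{proof}

The second lemma is an inequality of G\aa rding type.

\begin{lemma}\label{lem:garding}
Let $\mathcal K\subset\cS_*$ be compact. Let $V:[0,T]\to\mathcal K$ and $J:[0,T]\to(0,\infty)$ satisfy $|\dot V|+|\dot J/J|\le C_1$. There are $\gamma,\ve_0>0$, independent of the particular $V$ and $J$, with the following property. For $\ve<\ve_0$ and $a\in L^2(0,T)$, the solution of
\[
\ve\dot q+\cA(V(t))q=-a(t)\psi_z(\cdot,V(t)),\qquad q(0)=0,
\]
satisfies, for all $t\le T$,
\[
\int_0^tJa\Bigl(c_0a+\int q\,(\theta_0')^2dz\Bigr)dt'\ge\gamma\int_0^tJa^2\,dt' .
\]
\end{lemma}

\begin{proof}
The map $V\mapsto Z(\cdot,V)$ is continuous in $L^1(0,\infty)$. So there is $\gamma>0$ with $\RE\zeta(i\omega,V)\le c_0-2\gamma$ for all $\omega\in\R$ and $V\in\mathcal K$.

Put $\tilde a=\sqrt J\,a\,\mathbf 1_{(0,t)}$. For $t''<t'$ let $\sigma=(t'-t'')/\ve$, and let $\bar V$ be the mean of $V$ over $(t'',t')$. By Duhamel's formula, the left-hand side equals
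\[
c_0\|\tilde a\|_{L^2}^2-\frac1\ve\iint_{t''<t'}Z_\ve(t',t'')\,\tilde a(t')\tilde a(t'')\,dt''dt',
\]
where
\[
Z_\ve(t',t'')=\sqrt{\frac{J(t')}{J(t'')}}\;e^{-\sigma}\int\theta_0'(z)^2\,\bigl(G_\sigma*\psi_z(\cdot,V(t''))\bigr)(z+\sigma\bar V)\,dz=Z(\sigma,V(t'))+O(\ve e^{-\sigma/2}).
\]
Choose functions $\eta_j$ with $\sum\eta_j^2=1$ on $[0,T]$ and $|\dot\eta_j|\le C/\sqrt\ve$. We take $\eta_j$ supported within distance $\sqrt\ve$ of a point $t_j\in[0,T]$, with each point lying in at most three supports. Since $|\eta_j(t')-\eta_j(t'')|\le C\sqrt\ve\,\sigma$,
\[
Z_\ve(t',t'')=\sum_j\eta_j(t')\eta_j(t'')Z(\sigma,V(t_j))+O(\sqrt\ve\,e^{-\sigma/2}).
\]
By Young's inequality the remainder contributes at most $C\sqrt\ve\|\tilde a\|_{L^2}^2$ to the double integral term. By Plancherel's theorem the $j$th summand contributes at most
\[
\sup_\omega\RE\zeta(i\omega,V(t_j))\,\|\eta_j\tilde a\|_{L^2}^2\le(c_0-2\gamma)\|\eta_j\tilde a\|_{L^2}^2 .
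\]
Summing over $j$ and taking $C\sqrt\ve\le\gamma$ completes the proof.
\end{proof}

\end{document}
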